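\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Solve}{\operatorname{Solve}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wtO}{\widetilde{O}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Differentially Private Semidefinite Programming\\ with Nearly Linear Sample Complexity}
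\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial time $(\eps,\delta)$-differentially private algorithm that performs Gaussian rounding of any semidefinite program whose objective and constraints are averages over users. On independent data, it needs a number of samples that is nearly linear in the side length of the matrix variables, and we prove a matching lower bound. Gap-free PCA is one special case. Others include canonical correlation analysis and the generalized eigenvector problem for two unknown, ill-conditioned covariance matrices.
\end{abstract}

\section{Introduction}

Many methods in data analysis optimize a quadratic form that is estimated from the data. Principal component analysis (PCA) optimizes over the unit sphere. Canonical correlation analysis (CCA) optimizes over an ellipsoid that is itself estimated from the data, and other methods impose combinatorial constraints or balance several objectives. One recipe applies to all of them: solve a semidefinite program (SDP) for a $d\times d$ matrix $Z$, and round it by drawing a vector from $N(0,Z)$. The recipe can be made differentially private by first releasing the covariance matrix, but doing so in spectral norm takes about $d^{3/2}$ samples \cite{DTTZ14,BHS23,KMS22}. For Gaussian PCA, Ene and Nguyen \cite{EN26} and Gu et al.\ \cite{GKTY26} recently avoided this cost. They find a direction with a $1-\alpha$ fraction of the largest variance from $\wtO(d/\alpha^2+d/(\alpha\eps))$ samples, with no eigenvalue gap. Their algorithms are versions of the power method. In this work, we show that the same privacy cost is achievable for the whole recipe.

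Formally, we write an SDP as a game between a primal matrix $Z$ and a matrix $Y$ of Lagrange multipliers. Let $\cZ$ and $\cY$ be public compact convex sets of positive semidefinite (PSD) matrices of sizes $d\times d$ and $m\times m$, each containing a positive definite matrix. Public constraints go into $\cZ$, and their number plays no role. A \emph{record} is a pair $(M,H)$ of bilinear forms on symmetric matrices such that
\[
|M(Z,Y)|\le H(Z,Y)\qquad\text{for all }Z\succeq0,\ Y\succeq0 .
\]
We call $M$ the payoff and $H$ its envelope. For example, a user with a vector $x$ contributes $M=H=x^\top Zx$ to PCA, where $m=1$ and $\cY=\{1\}$. A dataset consists of $n$ records $(M_i,H_i)$, and neighboring datasets differ in one record. The program is
\[
\max_{Z\in\cZ}\ \min_{Y\in\cY}\ \wh M(Z,Y),\qquad \wh M=\frac1n\sum_{i=1}^nM_i ,
\]
and the \emph{duality gap} of $(Z,Y)$ is $\max_{Z'\in\cZ}\wh M(Z',Y)-\min_{Y'\in\cY}\wh M(Z,Y')$. Privacy must hold for all datasets, with no bound on the records. For utility, we assume only that the envelope of a random record is likely to be small at any one \emph{fixed} feasible point. In Gaussian PCA this typical value is $\wtO(1)$ times the top eigenvalue, whereas the maximum over feasible points can be about $d$ times larger.

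Throughout, $C$ denotes a sufficiently large absolute constant, and $\wtO$ hides factors that are polylogarithmic in the dimensions and in the accuracy, privacy and tail parameters.

\begin{thm}\label{thm:main}
Let $\eps,\delta,\beta\in(0,1)$, $\alpha>0$, $r\ge1$ and $u=\log\frac{4}{\beta\delta}$. Algorithm \ref{alg:main} with $t=s_*=(d+m)/\alpha$ runs in polynomial time and is $(\eps,\delta)$-differentially private on all inputs. Suppose that the records are independent, that
\[
\Prob[H_i(Z,Y)>L]\le\frac{\beta}{Cn^2}\qquad\text{for every $i$ and every fixed }(Z,Y)\in\cZ\times\cY,
\]
and that
\[
n\ge\frac{CL(d+m)(\sqrt{ru}+u)}{\alpha\eps}.
\]
Then the dataset determines a feasible pair $(Z,Y)$ with duality gap at most $\alpha$, and the output can be coupled with $r$ independent samples from $N(0,Z)$ so that the two agree with probability at least $1-\beta$ over the data and the algorithm.
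\end{thm}

Thus any guarantee for Gaussian rounding of near-optimal solutions carries over to the private algorithm. The optimum need not be unique or have low rank, and the payoffs may have either sign. We give two consequences. The first is for arbitrary programs over second moments.

\begin{cor}\label{cor:moments}
Suppose that the users are i.i.d., and each holds $m$ vectors in $\R^d$ that have sub-Gaussian norm $O(1)$ and second moments $\Sigma_1,\dots,\Sigma_m$. Suppose $\tr Z\le1$ on $\cZ$, and let $\alpha\in(0,1)$. There is a polynomial time $(\eps,\delta)$-differentially private algorithm that uses
\[
n=\wtO\left(\frac d{\alpha^2}+\frac{(d+m)\sqrt r}{\alpha\eps}\right)
\]
samples and, with probability $1-\beta$ in the sense of Theorem \ref{thm:main}, outputs $r$ samples from $N(0,Z)$ for some $Z\in\cZ$ with $\min_j\ip{\Sigma_j}{Z}\ge\max_{Z'\in\cZ}\min_j\ip{\Sigma_j}{Z'}-\alpha$.
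\end{cor}

For instance, take $m=r=1$ and $\cZ=\{Z\succeq0:Z_{jj}=1/d\text{ for all }j\}$. The signs of the output give a private version of Nesterov's $2/\pi$-approximation \cite{Nesterov98} for maximizing variance over $\{\pm1\}^d$.

In the second consequence the constraint is private as well. Recall that the sub-exponential norm of a random variable is $\|\xi\|_{\psi_1}=\inf\{K>0:\E e^{|\xi|/K}\le2\}$.

\begin{thm}\label{thm:pencil}
Let the users hold i.i.d.\ pairs $(A_i,B_i)$ of $d\times d$ PSD matrices with means $A\neq0$ and $B\succ0$, such that for all $v\in\R^d$,
\[
\|v^\top A_iv\|_{\psi_1}\le Kv^\top Av,\qquad\|v^\top B_iv\|_{\psi_1}\le Kv^\top Bv .
\]
Let $\lambda_1=\max_{v\ne0}v^\top Av/v^\top Bv$ and $\alpha\in(0,1)$. Let $\Lambda$ and $R\ge3$ be public values with $\lambda_1\le\Lambda\le2\lambda_1$ and $R^{-1}I\preceq B\preceq RI$. There is a polynomial time algorithm that is $(\eps,\delta)$-differentially private on all inputs and, with probability at least $0.9$, outputs $z\neq0$ with
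\[
\frac{z^\top Az}{z^\top Bz}\ge(1-\alpha)\lambda_1,\qquad\text{using}\qquad n=\wtO\left(\frac{K^2d}{\alpha^2}+\frac{Kd}{\alpha\eps}\right)
\]
samples. The hidden factor depends on $R$ only through a polynomial in $\log\log R$.
\end{thm}

For centered Gaussian data $K=O(1)$, whatever the covariance, in each of the following cases.
\begin{itemize}
\item With $A_i=x_ix_i^\top$ and $B_i=I$, we recover gap-free PCA.
\item With $A_i=I$ and $B_i=x_ix_i^\top$, we find a direction whose variance is within a factor $1+O(\alpha)$ of the \emph{smallest} eigenvalue.
\item With $x_i=(a_i,b_i)$, $A_i=x_ix_i^\top$ and $B_i=\diag(a_ia_i^\top,b_ib_i^\top)$, we solve CCA. Here $\lambda_1-1\in[0,1]$ is the top canonical correlation, so $\Lambda=2$ is always valid. The two blocks of $z$ define linear functions of $a_i$ and $b_i$ whose absolute correlation is within $2\alpha$ of the best possible.
\end{itemize}
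For the last two problems, the best efficient method we know of in prior work estimates the entire covariance from $\wtO(d^{3/2})$ samples \cite{BHS23}.

Finally, Corollary \ref{cor:moments} is tight in $d$, $r$, $\alpha$ and $\eps$ up to logarithmic factors, already for $m=1$. Let $\cZ_r=\{Z:0\preceq Z\preceq I/r,\ \tr Z=1\}$.

\begin{thm}\label{thm:lower}
There is an absolute constant $c_0>0$ such that the following holds for $1\le r\le d/2$, $0<\alpha\le c_0$, $0<\eps\le1$ and $\delta\le\eps^2/d^2$. Consider an $(\eps,\delta)$-differentially private algorithm that chooses a possibly random matrix $Z\in\cZ_r$ and releases only $r$ independent samples from $N(0,Z)$. Suppose that for every $\Sigma\preceq4I$, given $n$ samples from $N(0,\Sigma)$, it achieves $\ip\Sigma Z\ge\max_{Z'\in\cZ_r}\ip\Sigma{Z'}-\alpha$ with probability at least $1-c_0$. Then
\[
n=\Omega\left(\frac d{\alpha^2}+\frac{d\sqrt r}{\alpha\eps}\right).
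\]
\end{thm}

We do not claim that the dependence on $m$ or the logarithmic factors are optimal. For PCA itself, the algorithms of \cite{EN26,GKTY26} are faster than ours.

\textbf{Related work.} Liu et al.\ \cite{LKO22} obtained the gap-free PCA rate with an exponential time algorithm, and \cite{EN26,GKTY26} made it efficient. The latter two works show that clipping is inactive on random data because a private iterate is nearly independent of each sample. Section \ref{sec:decouple} follows this idea. Our iterates are neither private nor released, so we use their deterministic stability in place of privacy.

Eli\'a\v{s} et al.\ \cite{EKK26} prove that the optimizer of an SDP with a log-determinant regularizer is stable, and release Gaussian samples from it, in order to construct synthetic graphs under edge privacy. This is the closest earlier work, and Lemma \ref{lem:perturb} is a two-player form of their stability argument. The privacy of sampling from a stable covariance is due to Alabi et al.\ \cite{AKTVZ23}. An edge has a bounded effect on the program, while a record in our setting does not. Clipping is not a general remedy, because it destroys convexity when a record appears with a negative sign or in a constraint such as $\ip{\wh B}{Z}\le1$. Our main new ingredient is a filter that handles such records while following the central path.

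The filter is an efficient instance of propose-test-release \cite{DL09}. Kothari et al.\ \cite{KMV22} stabilize convex relaxations for robust moment estimation with a strongly convex potential. Stable outlier removal is used for mean and covariance estimation in \cite{BHS23,KDH23} and for least squares in \cite{BHH24}, and our test uses the score with geometrically spaced thresholds from Brown et al.\ \cite{BHS23}. Under the stronger notion of pure privacy, Hopkins et al.\ \cite{HKM22} and Chen et al.\ \cite{CSS26} run the exponential mechanism with scores defined by convex relaxations. The latter work pays only for the intrinsic dimension, given a score of bounded sensitivity and a solution that can be decoded from a linear sketch.

Theorem \ref{thm:lower} is proved by the score attack form of fingerprinting \cite{BUV14,CWZ23}. Lower bounds with the same shape are known for gap-free PCA with $r=1$ \cite{SDPI26} and for privately sampling several points from a Gaussian \cite{ZYE26}.

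\section{Preliminaries}

For pairs $X=(Z,Y)$ and $X'=(Z',Y')$ of positive definite matrices, let $a_1,\dots,a_{d+m}$ be the eigenvalues of $Z^{-1}Z'$ and $Y^{-1}Y'$, and define
\[
\rho(X,X')=\Big(\sum_j\log^2a_j\Big)^{1/2}.
\]
This is the Riemannian distance between $\diag(Z,Y)$ and $\diag(Z',Y')$, so it is a metric \cite[Chapter 6]{Bhatia07}. We have $Z'\preceq e^{\rho}Z$ and $Y'\preceq e^\rho Y$. An envelope is monotone in each argument on PSD matrices, and therefore
\begin{equation}\label{eq:env}
H(X')\le e^{2\rho(X,X')}H(X).
\end{equation}

For a bilinear form $G$, let $\Eq(G)$ be the saddle point of
\[
G(Z,Y)+\log\det Z-\log\det Y,
\]
where $Z\in\cZ$ maximizes and $Y\in\cY$ minimizes. Since $G$ is bounded on $\cZ\times\cY$, all best responses lie in compact convex sets on which the determinants are bounded away from zero. The saddle point thus exists by the minimax theorem, and it is unique by strict concavity of $\log\det$. Adding the first-order conditions of the two players shows that $(Z,Y)=\Eq(G)$ satisfies
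\begin{equation}\label{eq:vi}
G(Z',Y)-G(Z,Y')+\tr(Z^{-1}Z')+\tr(Y^{-1}Y')\le d+m\qquad\text{for all }(Z',Y')\in\cZ\times\cY .
\end{equation}
The \emph{central path} of the dataset is $X(s)=(Z(s),Y(s))=\Eq(s\wh M)$ for $s\ge0$. Dropping the traces in \eqref{eq:vi} gives the usual bound on its gap.

\begin{lem}\label{lem:gap}
For $s>0$, the duality gap of $X(s)$ is at most $(d+m)/s$.
\end{lem}

The next lemma says that the effect of a perturbation is controlled by its envelope at the unperturbed solution alone.

\begin{lem}\label{lem:perturb}
Let $(E,F)$ be a record, $X=\Eq(G)$ and $X'=\Eq(G+E)$. If $F(X)\le1/4$, then $\rho(X,X')\le3F(X)$.
\end{lem}

\begin{proof}
Apply \eqref{eq:vi} to $X$ at the point $X'$, and to $X'$ at the point $X$. In the sum the terms with $G$ cancel, leaving
\[
J:=\sum_j\frac{(a_j-1)^2}{a_j}\le E(Z',Y)-E(Z,Y')=E(Z'-Z,Y)-E(Z,Y'-Y).
\]
Let $\Delta=\max_j|a_j-1|$, so that $-\Delta Z\preceq Z'-Z\preceq\Delta Z$. The linear functionals $\frac12(F\pm E)(\cdot,Y)$ are nonnegative on PSD matrices, so their absolute values at $Z'-Z$ are at most $\frac\Delta2(F\pm E)(X)$. Hence $|E(Z'-Z,Y)|\le\Delta F(X)$, and the same bound holds for the other term. It follows that
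\[
\frac{\Delta^2}{1+\Delta}\le J\le2\Delta F(X).
\]
As $F(X)\le1/4$, this gives $\Delta\le4F(X)$ and then $J\le8F(X)^2$. Finally $\rho(X,X')^2\le J$, because $\log^2a\le(a-1)^2/a$ for $a>0$.
\end{proof}

Two distributions are $(\eps,\delta)$-\emph{close} if the probability of any event under either one is at most $e^\eps$ times its probability under the other, plus $\delta$. We include a proof of the form of the Gaussian sampling lemma \cite{AKTVZ23} that we need.

\begin{lem}\label{lem:gauss}
Let $\rho=\rho((Z,Y),(Z',Y'))\le1$. The KL divergence of $N(0,Z)^{\otimes r}$ from $N(0,Z')^{\otimes r}$ is at most $r\rho^2/2$. If $\eps,\delta\in(0,1)$, $u\ge\log(4/\delta)$ and $\rho\le\eps/(C(\sqrt{ru}+u))$, then the two distributions are $(\eps/2,\delta/2)$-close.
\end{lem}

\begin{proof}
Let $b_j$ be the eigenvalues of $Z'^{-1}Z$. Under the first distribution, the log-likelihood ratio is distributed as
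\[
\frac12\sum_{l\le r}\sum_{j\le d}\big((b_j-1)g_{lj}^2-\log b_j\big),
\]
where the $g_{lj}$ are independent standard Gaussians. Since $|\log b_j|\le1$, we have $b_j-1-\log b_j\le\log^2b_j$ and $|b_j-1|\le2|\log b_j|$. The first inequality bounds the mean by $r\rho^2/2$. By the second and Bernstein's inequality \cite[Section 2.8]{Vershynin18}, the deviation from the mean is $O(\rho\sqrt{ru}+\rho u)$ except with probability $2e^{-u}\le\delta/2$. The total is at most $\eps/2$. The same argument applies with the two distributions exchanged.
\end{proof}

The last lemma is used only for the two applications.

\begin{lem}\label{lem:conc}
Let $P_1,\dots,P_n$ be i.i.d.\ $d\times d$ PSD matrices with mean $P$. Suppose $\|v^\top P_iv\|_{\psi_1}\le Kv^\top\Gamma v$ for all $v$, where $K\ge1$ and $\Gamma\succeq0$. Then $\|\ip{P_i}V\|_{\psi_1}\le K\ip\Gamma V$ for every $V\succeq0$. If $\alpha\le1$ and $n\ge CK^2(d+\log(1/\beta))/\alpha^2$, then with probability $1-\beta$,
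\[
-\alpha\Gamma\preceq\frac1n\sum_iP_i-P\preceq\alpha\Gamma .
\]
\end{lem}

\begin{proof}
The first claim follows by diagonalizing $V$ and using the triangle inequality. For the second, the $P_i$ vanish on the kernel of $\Gamma$ almost surely, so after restricting to its range and changing coordinates we may take $\Gamma=I$. By Bernstein's inequality, the deviation in a fixed unit direction exceeds $\alpha/2$ with probability at most $2\exp(-\Omega(n\alpha^2/K^2))$. A union bound over a $1/4$-net of the sphere with at most $9^d$ points completes the proof.
\end{proof}

\textbf{Computation.} We write $\Solve_\eta(G)$ for a deterministic procedure that returns a feasible positive definite pair within $\rho$-distance $\eta$ of $\Eq(G)$. We make the standard assumptions for convex optimization: each of $\cZ,\cY$ is given by a separation oracle, its affine hull, an outer radius, and a ball in that hull which lies in the set and has a positive definite center. Then $\Solve_\eta$ takes time polynomial in the input length and $\log(1/\eta)$. Indeed, \eqref{eq:vi} at the two centers bounds the eigenvalues of $\Eq(G)$ below by $2^{-\mathrm{poly}}$, and $\log\det$ is strongly concave on bounded sets. It is therefore enough to solve the max-min and min-max problems to accuracy $2^{-\mathrm{poly}}$, which the ellipsoid method does \cite{GLS88}. As usual, we treat the evaluation of logarithms and the sampling of Gaussian and Laplace variables as exact.

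\section{The filtered central path}

For a threshold $\tau>0$, define the weight function
\[
\omega(h)=\begin{cases}1&h\le e^2\tau,\\ 3-\log(h/\tau)&e^2\tau<h<e^3\tau,\\ 0&h\ge e^3\tau.\end{cases}
\]

\begin{algorithm}[ht]
\caption{Filtered central path with Gaussian rounding}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input}: records $(M_i,H_i)_{i\le n}$, number of outputs $r$, scales $0<s_*\le t$, parameters $\eps,\delta,\beta\in(0,1)$
\STATE Let $u=\log\frac4{\beta\delta}$, $k=\lceil8u/\eps\rceil$, $\tau=\frac{c\eps}{\sqrt{ru}+u}$, $\kappa=\frac c{1+n\tau}$ and $\eta=\beta\tau$, where $c>0$ is a sufficiently small absolute constant
\STATE Let $\sigma_q=\min\{(1+\kappa)^qs_*,\ t+s_*\}$ and $s_q=\sigma_q-s_*$, and let $Q$ be the first index with $s_Q=t$
\STATE Let $h_{i,-1}=0$ for all $i$
\FOR{$q=0,\dots,Q$}
\STATE $w_{i,q}=\omega(h_{i,q-1})$ for all $i$
\STATE $G_q=\frac{s_q}n\sum_iw_{i,q}M_i$ and $X_q=(Z_q,Y_q)=\Solve_\eta(G_q)$
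\STATE $h_{i,q}=\max\{h_{i,q-1},\ \frac{\sigma_q}nH_i(X_q)\}$ for all $i$
\ENDFOR
\STATE $\score=\min\Big\{k,\ \min_{j\in\{0,\dots,k\}}\big(j+|\{i:h_{i,Q}>e^{j/k}\tau\}|\big)\Big\}$
\STATE \textbf{if} $\score+\operatorname{Lap}(4/\eps)>k/2$, \textbf{return} $\bot$
\STATE \textbf{return} $r$ independent samples from $N(0,Z_Q)$
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg:main} starts from a point that does not depend on the data and slowly increases the weight of the data in the program. The number $h_{i,q}$ is the largest influence that user $i$ has had so far. A user whose influence grows past a constant multiple of $\tau$ is faded out and never returns. Only the last step releases anything, so the privacy cost does not depend on the number of steps, which is
\begin{equation}\label{eq:steps}
Q=O(n\log(2t/s_*)).
\end{equation}
We will use repeatedly that $k\tau\le9c$, $n\kappa\tau\le c$, $\kappa\le c$ and $\eta\le\tau\le c$.

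The reason to follow the path is that influence at the final solution does not identify outliers. One extreme record can move the optimum to a region where ordinary users look influential. Along the path, every record is removed before it can move the solution by more than $O(\tau)$.

\textbf{Analysis outline.} Section \ref{sec:privacy} shows that two runs on neighboring datasets stay within distance $O(\tau)$ for as long as one of them has at most $k$ influential users. The error does not accumulate, because the weights feed it back with a factor of only $O(k\tau)$. Privacy follows from this. Section \ref{sec:decouple} uses the same stability to compare the run with one that omits a given user, and concludes that no weight is ever reduced on random data. Section \ref{sec:proofs} derives the upper bounds and Section \ref{sec:lower} proves the lower bound.

\section{Privacy}\label{sec:privacy}

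We call a run \emph{tame at step $q$} if at most $k$ users have $h_{i,q}>e\tau$. Every run is tame at step $-1$. Since $h_{i,q}$ is nondecreasing in $q$, a run that is tame at some step is tame at all earlier steps. We first show that a tame run takes short steps.

\begin{lem}\label{lem:step}
If $1\le q\le Q$ and the run is tame at step $q-1$, then $\rho(X_{q-1},X_q)\le1/10$.
\end{lem}

\begin{proof}
We use induction on $q$. The weights are nonincreasing in $q$, so $G_q-G_{q-1}$ has the envelope
\[
F=\frac{s_q-s_{q-1}}n\sum_iw_{i,q}H_i+\frac{s_{q-1}}n\sum_i(w_{i,q-1}-w_{i,q})H_i .
\]
We evaluate it at $X_{q-1}$. If $w_{i,q}>0$, then $\sigma_{q-1}H_i(X_{q-1})/n<e^3\tau$. Since $s_q-s_{q-1}\le\kappa\sigma_{q-1}$, the first term is at most $n\kappa e^3\tau\le e^3c$.

The second term vanishes when $q=1$, as $s_0=0$. Let $q\ge2$. A user with $w_{i,q-1}>w_{i,q}$ has $h_{i,q-1}>e^2\tau$, so there are at most $k$ such users. Each of them has $w_{i,q-1}>0$, and hence $\sigma_{q-2}H_i(X_{q-2})/n<e^3\tau$. The induction hypothesis and \eqref{eq:env} give
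\[
\frac{s_{q-1}}nH_i(X_{q-1})\le(1+\kappa)e^{1/5}e^3\tau\le e^4\tau .
\]
So the second term is at most $e^4k\tau\le9e^4c$.

By \eqref{eq:env}, $F(\Eq(G_{q-1}))\le e^{2\eta}F(X_{q-1})=O(c)$. Lemma \ref{lem:perturb} now gives $\rho(X_{q-1},X_q)\le2\eta+O(c)$, which is at most $1/10$ for small $c$.
\end{proof}

The following lemma is the core of the analysis. Note that only one of the two runs is assumed to be tame.

\begin{lem}\label{lem:stable}
Let $D,D'$ be neighboring datasets, and use primes for the run on $D'$. If $0\le q\le Q$ and the run on $D$ is tame at step $q-1$, then $\rho(X_p,X'_p)\le500\tau$ for all $p\le q$.
\end{lem}

\begin{proof}
Choose $c$ small enough that $1000k\tau\le1$. We use induction on $p$, starting from $X_0=X'_0$. Let $1\le p\le q$ and $X^*=\Eq(G_p)$.

First consider any record $(M,H)$ that has positive weight at step $p$ in either run. Then $\sigma_{p-1}H/n<e^3\tau$ at $X_{p-1}$ or at $X'_{p-1}$. By Lemma \ref{lem:step} and the induction hypothesis, both of these points are within distance $\eta+1/10+500\tau\le1/4$ of $X^*$. Thus
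\begin{equation}\label{eq:active}
\frac{s_p}nH(X^*)\le(1+\kappa)e^{1/2}e^3\tau\le e^4\tau .
\end{equation}

Next consider a user $i$ whose record is the same in both datasets. By the induction hypothesis and \eqref{eq:env}, the numbers $h_{i,p-1}$ and $h'_{i,p-1}$ are within a factor $e^{1000\tau}\le e$ of each other. Since $\omega$ is $1$-Lipschitz in $\log h$, we get $|w_{i,p}-w'_{i,p}|\le1000\tau$. If the two weights differ, then one of the two numbers exceeds $e^2\tau$, so $h_{i,p-1}>e\tau$. By tameness this happens for at most $k$ users.

Therefore $G'_p-G_p$ is $s_p/n$ times a linear combination of payoffs, in which the two exchanged records have coefficients of absolute value at most $1$, and at most $k$ other records have nonzero coefficients, each of absolute value at most $1000\tau$. Every record with a nonzero coefficient satisfies \eqref{eq:active}. So $G'_p-G_p$ has an envelope $F$ with
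\[
F(X^*)\le(2+1000k\tau)e^4\tau\le3e^4\tau\le\frac14 .
\]
Lemma \ref{lem:perturb} gives $\rho(X_p,X'_p)\le9e^4\tau+2\eta\le500\tau$.
\end{proof}

\begin{prop}\label{prop:privacy}
For every choice of $t$ and $s_*$, Algorithm \ref{alg:main} is $(\eps,\delta)$-differentially private.
\end{prop}

\begin{proof}
Fix neighbors $D,D'$. We claim that $\score(D')\le\score(D)+2$. This is clear if $\score(D)=k$. Otherwise the inner minimum for $D$ is attained at some $j\le k-1$, and fewer than $k$ users have $h_{i,Q}>e^{j/k}\tau$. The run on $D$ is then tame at step $Q$. By Lemma \ref{lem:stable} and \eqref{eq:env}, every common user has
\[
h'_{i,Q}\le e^{1000\tau}h_{i,Q}\le e^{1/k}h_{i,Q}.
\]
Using the index $j+1$ for $D'$, and counting the exchanged record once, proves the claim. By symmetry the score has sensitivity $2$, so the outcomes of the noisy test on $D$ and $D'$ are $(\eps/2,0)$-close.

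If both scores equal $k$, then each run passes the test with probability $\frac12e^{-\eps k/8}\le\delta$, and the outputs are $(0,\delta)$-close. If not, one of the runs is tame at step $Q$, and $\rho(X_Q,X'_Q)\le500\tau$. For small $c$, Lemma \ref{lem:gauss} shows that the two Gaussian samples are $(\eps/2,\delta/2)$-close. The output is a function of the outcome of the test and the Gaussian sample, which are independent, so basic composition completes the proof.
\end{proof}

\section{Leave-one-out decoupling and the no-filtering event}\label{sec:decouple}

We now show that on independent records the algorithm follows the true central path. For Theorem \ref{thm:pencil} we need the typical size of the envelope to vary over the feasible set. We call a nonnegative function $\mu$ on feasible positive definite pairs a \emph{scale} if $\mu(X')\le e^{2\rho(X,X')}\mu(X)$ for all $X,X'$. Constants are scales, and so is the expectation of an envelope.

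\begin{prop}\label{prop:nofilter}
Let the records be independent and let $\mu$ be a fixed scale. Suppose that $\Prob[H_i(X)>L\mu(X)]\le\gamma$ for every $i$ and every fixed feasible positive definite pair $X$. Let $\cE$ be the event that
\begin{equation}\label{eq:event}
(s+s_*)\,\mu(X(s))\le\frac{n\tau}{3L}\qquad\text{for all }s\in[0,t].
\end{equation}
The output of Algorithm \ref{alg:main} can be coupled with $r$ independent samples from $N(0,Z(t))$ so that
\[
\Prob[\cE\text{ holds and the two differ}]\le n(Q+1)\gamma+\beta/2 .
\]
\end{prop}

\begin{proof}
Let $X^{(i)}_0,\dots,X^{(i)}_Q$ be the iterates on the dataset in which record $i$ is replaced by $(0,0)$. They are independent of record $i$. By a union bound, except with probability $n(Q+1)\gamma$,
\begin{equation}\label{eq:loo}
H_i(X^{(i)}_q)\le L\mu(X^{(i)}_q)\qquad\text{for all }i,q .
\end{equation}
Assume \eqref{eq:event} and \eqref{eq:loo}. We show by induction on $q$ that $h_{i,q}\le\tau$ for all $i$. This holds for $q=-1$. If it holds at step $q-1$, then the run is tame at that step and all the weights $w_{i,q}$ equal $1$. Hence $\rho(X_q,X(s_q))\le\eta$, and Lemma \ref{lem:stable} gives $\rho(X_q,X^{(i)}_q)\le500\tau$. Therefore
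\[
H_i(X_q)\le e^{1000\tau}L\mu(X^{(i)}_q)\le e^{2002\tau}L\mu(X(s_q))\le3L\mu(X(s_q))\le\frac{n\tau}{\sigma_q},
\]
which completes the induction.

On these datasets the score is $0$, so the test fails with probability $\frac12e^{-\eps k/8}\le\beta/4$. Moreover $\rho(X_Q,X(t))\le\eta$. By Lemma \ref{lem:gauss} and Pinsker's inequality, the total variation distance between $N(0,Z_Q)^{\otimes r}$ and $N(0,Z(t))^{\otimes r}$ is at most $\sqrt r\eta/2\le\beta/4$. We take an optimal coupling for each dataset.
\end{proof}

\section{Proof of the main theorem and its consequences}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Privacy is Proposition \ref{prop:privacy}. Since $t=s_*$, the algorithm makes $Q+1=O(n)$ calls to $\Solve_\eta$ by \eqref{eq:steps}. Apply Proposition \ref{prop:nofilter} with $\mu=1$ and $\gamma=\beta/(Cn^2)$, so that $n(Q+1)\gamma\le\beta/2$. The assumption on $n$ gives $n\ge6Lt/\tau$, so $\cE$ always holds. By Lemma \ref{lem:gap}, the pair $X(t)$ has duality gap at most $(d+m)/t=\alpha$.
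\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
Let $\cY$ be the set of diagonal PSD matrices of trace one. A user with vectors $x_{i1},\dots,x_{im}$ gets the record
\[
M_i(Z,Y)=H_i(Z,Y)=\sum_jY_{jj}\,x_{ij}^\top Zx_{ij}.
\]
By Lemma \ref{lem:conc} with $\Gamma=I$, this has sub-exponential norm $O(1)$ at every feasible point. So Theorem \ref{thm:main} applies with $L=O(\log(2n/\beta))$. By the same lemma, if $n\ge C(d+\log(m/\beta))/\alpha^2$, then with probability $1-\beta$ all $m$ empirical second moments are within $O(\alpha)$ of the $\Sigma_j$ in spectral norm. Since $\tr Z\le1$ on $\cZ$, a pair with duality gap $\alpha$ is then $O(\alpha)$-optimal for the population program. Rescaling $\alpha$ and $\beta$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
It suffices to achieve the ratio $(1-O(\alpha))\lambda_1$ when $\alpha\le1/20$. Divide each $A_i$ by $\Lambda$, so that $\lambda_1\in[1/2,1]$. Let
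\[
\cZ=\{\diag(V,1):0\preceq V\preceq2RI\},\qquad\cY=\{\diag(1,y):0\le y\le2\}.
\]
The side lengths add up to $d+3$. For general symmetric $Z$ and $Y$, with $V$ the leading $d\times d$ block of $Z$, define the records by
\begin{align*}
M_i(Z,Y)&=Y_{11}\ip{A_i}V+Y_{22}\big(Z_{d+1,d+1}-\ip{B_i}V\big),\\
H_i(Z,Y)&=Y_{11}\ip{A_i}V+Y_{22}\big(Z_{d+1,d+1}+\ip{B_i}V\big).
\end{align*}
Run Algorithm \ref{alg:main} with $r=1$, $\beta=0.01$, $t=(d+3)/\alpha$ and $s_*=R^{-2}$, and return the first $d$ coordinates $z$ of its output. This is private by Proposition \ref{prop:privacy}, and it takes $Q=O(n\log(tR))$ steps.

Let $\wh A,\wh B$ be the empirical means. By Lemma \ref{lem:conc}, with probability $0.99$,
\begin{equation}\label{eq:rel}
(1-\alpha)A\preceq\wh A\preceq(1+\alpha)A,\qquad(1-\alpha)B\preceq\wh B\preceq(1+\alpha)B .
\end{equation}
Assume \eqref{eq:rel}. The top empirical ratio $\wh\lambda$ is then $(1\pm O(\alpha))\lambda_1$ and lies in $[0.4,1.5]$. Let $v$ attain it, with $v^\top\wh Bv=1$. Since $\|v\|^2\le2R$, the matrix $vv^\top$ is a feasible choice of $V$, and its payoff is $\wh\lambda$ for every $y$. By Lemma \ref{lem:gap}, the block $V(s)$ of the central path satisfies
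\begin{equation}\label{eq:lagr}
\ip{\wh A}{V(s)}+y\big(1-\ip{\wh B}{V(s)}\big)\ge\wh\lambda-\frac{d+3}s\qquad\text{for all }s>0,\ y\in[0,2].
\end{equation}

We first check that nobody is filtered. Use the scale
\[
\mu=\E H_i=\ip AV+y(1+\ip BV)\le3\ip BV+2 .
\]
Jensen's inequality gives $K\ge1/\log2=\|1\|_{\psi_1}$, so $\|H_i(X)\|_{\psi_1}\le K\mu(X)$ by Lemma \ref{lem:conc}. Thus Proposition \ref{prop:nofilter} applies with $\gamma=\beta/(2n(Q+1))$ and
\[
L=K\log(2/\gamma)=O\big(K\log(n\log(tR))\big).
\]
Taking $y=2$ in \eqref{eq:lagr} and using $\wh A\preceq1.5\wh B$ gives $\ip{\wh B}{V(s)}\le4+2(d+3)/s$. Hence $s\mu(X(s))=O(s+d)$. Also $\ip BV\le2R^2d$ on all of $\cZ$, so $s_*\mu(X(s))=O(d)$. The left side of \eqref{eq:event} is therefore $O(t)$, and \eqref{eq:rel} implies $\cE$ once $n\ge CLt/\tau$. This holds for $n=\wtO(Kd/(\alpha\eps))$. At an additional cost of $0.01$ in probability, we may thus take $z\sim N(0,V)$ with $V=V(t)$.

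It remains to analyze the rounding. Taking $s=t$ in \eqref{eq:lagr}, first with $y=\wh\lambda$ and then with $y=0$, gives
\[
\ip{\wh\lambda\wh B-\wh A}V\le\alpha,\qquad\ip{\wh B}V\ge\frac{\ip{\wh A}V}{\wh\lambda}\ge1-\frac\alpha{\wh\lambda}\ge\frac12 .
\]
The matrix $\wh\lambda\wh B-\wh A$ is PSD, so by Markov's inequality $z^\top(\wh\lambda\wh B-\wh A)z\le50\alpha$ with probability $0.98$. The variable $z^\top\wh Bz/\ip{\wh B}V$ is distributed as $\sum_j\pi_jg_j^2$ for a probability vector $\pi$ and independent standard Gaussians $g_j$. For $\theta>0$, a Chernoff bound gives
\[
\Prob\Big[\sum_j\pi_jg_j^2\le\theta\Big]\le e^{1/2}\prod_j(1+\pi_j/\theta)^{-1/2}\le\sqrt{e\theta}.
\]
With $\theta=10^{-4}$, we get $z^\top\wh Bz\ge\theta/2$ with probability $0.98$. On these events $z^\top\wh Az/z^\top\wh Bz\ge\wh\lambda-O(\alpha)$, and \eqref{eq:rel} transfers the bound to $A$ and $B$. The total failure probability is at most $0.06$.
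\end{proof}

\section{Lower bound}\label{sec:lower}

We plant a weak random correlation between two blocks of coordinates. Accuracy forces the output to correlate with the scores of the samples, and privacy limits the contribution of each sample.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may take $\delta=\eps^2/d^2$. Let $d'=d-r\ge d/2$ and $\zeta=100\alpha$. Draw $\Theta\in\R^{d'\times r}$ with independent $N(0,\zeta^2/d')$ entries. The samples are $x_i=(g_i,\Theta^\top g_i+\xi_i)$, where $g_i\in\R^{d'}$ and $\xi_i\in\R^r$ are independent standard Gaussian vectors. Their covariance $\Sigma$ satisfies $\Sigma\preceq(1+\|\Theta\|)^2I$, and in block notation, for $Z\in\cZ_r$,
\[
\ip\Sigma Z=1+2\ip{Z_{12}}\Theta+\ip{Z_{22}}{\Theta^\top\Theta}.
\]

\emph{Accuracy.} Let $\Theta=USV^\top$ be a thin singular value decomposition. The matrix $\frac1{2r}\binom UV\binom UV^\top$ is in $\cZ_r$ and has value at least $1+\|\Theta\|_*/r$, where $\|\cdot\|_*$ is the nuclear norm. So whenever the algorithm succeeds,
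\[
2\ip{Z_{12}}\Theta\ge\|\Theta\|_*/r-\alpha-\|\Theta\|^2 .
\]
In all cases, both $2|\ip{Z_{12}}\Theta|$ and $\|\Theta\|_*/r$ are at most $\|\Theta\|$. Standard Gaussian estimates \cite{Vershynin18} give $\E\|\Theta\|\le2\zeta$, $\E\|\Theta\|^2=O(\zeta^2)$ and $\E\|\Theta\|_F\ge\zeta\sqrt{2r/\pi}$. Since $\|\Theta\|_F^2\le\|\Theta\|_*\|\Theta\|$, Cauchy--Schwarz gives $\E\|\Theta\|_*/r\ge\zeta/\pi$. The algorithm fails with probability at most $c_0+\Prob[\|\Theta\|>1]\le c_0+2\zeta$. Applying Cauchy--Schwarz on the failure event, we get for small $c_0$ that
\[
2\E\ip{Z_{12}}\Theta\ge\frac\zeta\pi-\alpha-O(\zeta^2)-O\big(\zeta\sqrt{c_0+2\zeta}\big)\ge\frac\zeta4 .
\]
Let $z_1,\dots,z_r$ be the output and $W=\frac1r\sum_lz_lz_l^\top$. Given $Z$ and the input, $W$ has mean $Z$, and the expectation of $\|W\|_F^2$ is at most $3/r+\tr Z^2\le4/r$. The gradient in $\Theta$ of the log-density of $x_i$ is $g_i\xi_i^\top$. Put $T_i=\ip{W_{12}}{g_i\xi_i^\top}$ and $f(\Theta)=\E[W_{12}\mid\Theta]$. The function $f$ is bounded with bounded derivatives, and Gaussian integration by parts gives
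\begin{equation}\label{eq:stein}
\sum_i\E T_i=\E\operatorname{div}f(\Theta)=\frac{d'}{\zeta^2}\,\E\ip{f(\Theta)}\Theta\ge\frac{d'}{8\zeta}=\Omega\Big(\frac d\alpha\Big).
\end{equation}

\emph{The statistical term.} We have
\[
\sum_i\E T_i=\E\Big\langle Z_{12},\sum_ig_i\xi_i^\top\Big\rangle\le\E\Big\|\sum_ig_i\xi_i^\top\Big\| .
\]
Chevet's inequality \cite[Section 8.7]{Vershynin18} gives $\E\|N^\top\Xi\|=O(\|N\|_F+\sqrt r\|N\|)$ for a fixed $n\times d'$ matrix $N$ and an $n\times r$ standard Gaussian matrix $\Xi$. Conditioning on the $g_i$, we find that the right side above is $O(\sqrt{nd}+d)$. With \eqref{eq:stein} and $c_0$ small, this yields $n=\Omega(d/\alpha^2)$.

\emph{The privacy term.} Let $W'$ be obtained by running the algorithm with $x_i$ replaced by a fresh sample, and let $T'_i=\ip{W'_{12}}{g_i\xi_i^\top}$. As $W'$ is independent of $(g_i,\xi_i)$, we have $\E T'_i=0$ and $\E T_i'^2\le4/r$. Conditioning on the input shows $\E T_i^2\le(4/r)\E\|g_i\|^2\|\xi_i\|^2\le4d$. By privacy, the laws of $T_i$ and $T'_i$ are $(\eps,\delta)$-close. We compare their upper and lower tail probabilities up to a level $b$, and use the second moments beyond $b$. This gives
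\[
\E T_i\le\E T'_i+(e^\eps-1)\E|T'_i|+2\delta b+\frac{\E T_i^2+\E T_i'^2}b .
\]
With $b=2\sqrt{d/\delta}$, the right side is at most $4\eps/\sqrt r+8\sqrt{\delta d}\le12\eps/\sqrt r$. Together with \eqref{eq:stein}, this yields $n=\Omega(d\sqrt r/(\alpha\eps))$.
\end{proof}

\end{document}
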